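\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\tRe}{\operatorname{Re}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\sym}{\operatorname{sym}}
\newcommand{\sumh}{\sideset{}{^h}\sum}
\newcommand{\sumstar}{\sideset{}{^*}\sum}
\newcommand{\A}{\mathcal A}
\newcommand{\T}{\mathscr T}
\newcommand{\mB}{\mathsf B}
\newcommand{\mF}{\mathsf F}
\newcommand{\mM}{\mathsf M}
\newcommand{\mT}{\mathsf T}

\begin{document}

\title[Centered moments of a large orthogonal family]{A short proof of the centered moment theorem for a large orthogonal family of automorphic $L$-functions}
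\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11M50, 11F11, 11F72}
\keywords{Centered moments, low-lying zeros, orthogonal family, Kuznetsov's formula, Hankel determinants.}

\begin{abstract}
Chandee, Lee and Li proved under GRH that the $n$th centered moments of the one-level densities of holomorphic newforms of level $q\asymp Q$ agree with those of the orthogonal group, provided that the supports of the Fourier transforms of the test functions add up to less than $4$. We give a short proof of their theorem at full strength. The moments are encoded in one Euler product and the Kloosterman terms in one Mellin integral. The off-diagonal main term then appears as the quadratic term of a Hankel determinant, so that no combinatorial matching is needed.
\end{abstract}

\maketitle

\section{Introduction}

Near the central point, the zeros of a natural family of $L$-functions are expected to be distributed like the eigenvalues near $1$ of a large random matrix from a classical compact group. This expectation grew out of Montgomery's work on pair correlation \cite{Mont} and was made precise by Katz and Sarnak \cite{KaSa}. Over number fields it has been confirmed only for test functions whose Fourier transforms have restricted support.

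For holomorphic newforms of large level, Iwaniec, Luo and Sarnak \cite{ILS} found the one-level density for support in $(-2,2)$, assuming the Generalized Riemann Hypothesis (GRH). Hughes and Miller \cite{HM} studied the $n$th centered moments, and Cohen et al.\ \cite{Cohen} extended their range to $(-2/n,2/n)$. By averaging over the level, Baluyot, Chandee and Li \cite{BCL} reached $(-4,4)$ for the one-level density, and Chandee, Li and Milinovich \cite{CLM} have since treated even and odd forms separately in $(-3,3)$. After partial results of Cheek et al.\ \cite{Cheek}, Chandee, Lee and Li \cite{CLL} evaluated all centered moments of the averaged family for total support less than $4$. Their proof, the only one known to us, is long and combinatorially intricate. The purpose of this paper is to give a simpler one.

We begin with the statement. Fix an even weight $k\ge4$. Let $\mathcal H_k(q)$ be the set of newforms of weight $k$, level $q$ and trivial nebentypus with first coefficient $1$, and write
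\[
\sumh_{f\in\mathcal H_k(q)}\alpha_f=\frac{\Gamma(k-1)}{(4\pi)^{k-1}}\sum_{f\in\mathcal H_k(q)}\frac{\alpha_f}{\|f\|^2},\qquad \|f\|^2=\int_{\Gamma_0(q)\backslash\mathbb H}|f(z)|^2y^{k-2}\,dx\,dy .
\]
Denote the nontrivial zeros of $L(s,f)$ by $\frac12+i\gamma_{j,f}$. Fix $\Psi\in C_c^\infty(0,\infty)$ with nonzero integral and even Schwartz functions $\Phi_1,\dots,\Phi_n$. The $n$th centered moment is
\begin{equation}\label{def:Ln}
\mathscr L_n(Q)=\frac1{N_0(Q)}\sum_q\Psi\Big(\frac qQ\Big)\sumh_{f\in\mathcal H_k(q)}\prod_{i=1}^n\bigg[\sum_j\Phi_i\Big(\frac{\gamma_{j,f}}{2\pi}\log Q\Big)-\widehat\Phi_i(0)-\frac{\Phi_i(0)}2\bigg],
\end{equation}
where $\widehat\Phi(y)=\int\Phi(x)e^{-2\pi ixy}\,dx$ and $N_0(Q)$ is the same double sum with the product replaced by $1$.

On the random matrix side, let $\mathbb E_+$ and $\mathbb E_-$ denote the Haar averages over $SO(2N)$ and over the coset $O^-(2N+2)$ of determinant $-1$. In both cases the eigenvalues include $e^{\pm i\theta_1},\dots,e^{\pm i\theta_N}$ with $\theta_j\in[0,\pi]$, and in the second case there are also the eigenvalues $\pm1$. Put
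\begin{equation}\label{def:Cn}
C(n)=\frac12\sum_{\pm}\lim_{N\to\infty}\mathbb E_\pm\prod_{i=1}^n\bigg[2\sum_{j=1}^N\Phi_i\Big(\frac{N\theta_j}\pi\Big)-\widehat\Phi_i(0)\mp\frac{\Phi_i(0)}2\bigg].
\end{equation}
The change of sign in the last term accounts for the eigenvalue $1$, so this is the quantity $C(n)$ of \cite{CLL}.

\begin{thm}[Chandee, Lee and Li]\label{thm:main}
Assume GRH. Suppose that $\widehat\Phi_i$ is compactly supported in $(-\sigma_i,\sigma_i)$ and that $\sigma:=\sigma_1+\dots+\sigma_n<4$. Then
\[
\lim_{Q\to\infty}\mathscr L_n(Q)=C(n).
\]
\end{thm}

As in \cite{CLL}, GRH refers to Dirichlet $L$-functions and to $L(s,f)$ and $L(s,\sym^2f)$ for holomorphic and Maass newforms $f$.

We show that both sides are equal to the same coefficient of a generating function. We work in the algebra
\[
\A=\mathbb C[Y_1,\dots,Y_n]/(Y_1^2,\dots,Y_n^2),
\]
in which the coefficient of $Y_1\cdots Y_n$ in $\exp(\sum z_iY_i)$ is $z_1\cdots z_n$. For $\phi=\sum Y_i\phi_i$, with each $\phi_i$ smooth, even and compactly supported, define
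\begin{equation}\label{def:Vb}
V(\phi)=2\int_{-\infty}^\infty|y|\phi(y)^2\,dy,\qquad b=\sum_{j=1}^n\frac1{j!}\,(-2\sgn\cdot\,\phi)^{*j},
\end{equation}
where $*j$ denotes the $j$-fold convolution power, and
\begin{equation}\label{def:T}
\T(\phi)=\frac18\bigg(\int_1^\infty b(y)\,dy\bigg)^2-\frac12\int_1^\infty(y-1)b(y)^2\,dy .
\end{equation}

\begin{thm}\label{thm:Cn}
Let $\sigma<4$ and $\Phi=\sum Y_i\Phi_i$. Then $C(n)$ is the coefficient of $Y_1\cdots Y_n$ in
\[
e^{V(\widehat\Phi)/2}\big(1+\T(\widehat\Phi)\big).
\]
\end{thm}

\begin{rem}
The exponential gives the Gaussian moments and $\T$ gives the deviation from them. For example,
\[
C(2)=2\int_{-\infty}^\infty|y|\widehat\Phi_1\widehat\Phi_2\,dy+\int_1^\infty\widehat\Phi_1\,dy\int_1^\infty\widehat\Phi_2\,dy-4\int_1^\infty(y-1)\widehat\Phi_1\widehat\Phi_2\,dy,
\]
in agreement with \cite[Theorem 1.2]{CLL}, where $C(n)$ is written as a sum over set partitions.
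\end{rem}

We use no result of \cite{CLL}, but we owe several ideas to that paper and its predecessors. The switch to a complementary level by Kuznetsov's formula goes back to Deshouillers and Iwaniec \cite{DI} and was brought to this family in \cite{BCL}. From \cite{CLL} we take the use of positivity on the side of the zeros to bound moments. We also take their discovery that the non-Gaussian term comes from the Eisenstein series with principal character, together with the Bessel integral, the quotient of zeta functions and the variables $u,v$ in which they express it. Our arrangement of the complementary level as a Dirichlet series is in the spirit of spectral reciprocity \cite{BK}. Finally, Theorem \ref{thm:Cn} rests on an identity of Basor and Ehrhardt \cite{BE}, which Courteaut and Johansson \cite{CJ} have used to compute moments of traces in the Gaussian range. We include a proof of the case that we need.

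\subsection{Outline of the paper}
Standard tools are collected in \S\ref{sec:prelim}. The rest of the argument differs from that of \cite{CLL} in four ways.

First, in \S\ref{sec:setup} and \S\ref{sec:primes} we discard the primes below $Q^\eta$, at a cost of $O(\eta)$, and replace the product of prime sums by an Euler product with values in $\A$. Since all the primes are now large, coprimality conditions and secondary terms in local factors cost only a negative power of $Q$. This removes the sums over set partitions and the induction on primes dividing the level. The sieve for newforms is handled by dominated convergence, so its parameters remain fixed.

Second, in \S\ref{sec:kuz} we apply Mellin inversion to the weight on the level and evaluate the Bessel transform exactly, for the whole spectrum at once. A single estimate then disposes of everything except the principal Eisenstein series. It needs no dyadic decomposition, no separation of variables and no explicit basis of oldforms.

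Third, in \S\ref{sec:principal} the remaining term is a double contour integral in which the primes contribute, up to a small error, a function of $u$ times the same function of $v$. Its limit is found by rescaling, without any residue calculation.

Fourth, in \S\ref{sec:rmt} the random matrix average is expressed as a Hankel determinant. The support condition truncates its expansion, and the average over the two signs leaves exactly $1+\T$. This replaces the use of the correlation formulas of Mason and Snaith \cite{MS}.

The price of these shortcuts is that we obtain no rate of convergence in Theorem \ref{thm:main}.

\section{Notation and Preliminary Results}\label{sec:prelim}

\subsection{Notation}
We put $U=\log Q$, $e(x)=e^{2\pi ix}$ and $\widetilde W(s)=\int_0^\infty W(x)x^{s-1}\,dx$. The letter $p$ denotes a prime, $\epsilon>0$ is arbitrarily small and $A$ is arbitrarily large. We write $\delta_P$ for the indicator of a statement $P$. Implied constants may depend on $\epsilon$, $A$, $k$, $n$ and the fixed test functions.

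For $I\subset\{1,\dots,n\}$ let $Y_I=\prod_{i\in I}Y_i$ and $\sigma_I=\sum_{i\in I}\sigma_i$. Estimates in $\A$ apply to the coefficient of each $Y_I$. If $z\in\A$ has no constant term then $z^{n+1}=0$, so that $e^z$ and $\log(1+z)$ are polynomials in $z$ of degree at most $n$.

\subsection{Petersson's formula}
Let $B_k(d)$ be an orthonormal basis of the space of all cusp forms of weight $k$ on $\Gamma_0(d)$. We choose it to consist of eigenforms of the Hecke operators $T_m$ with $(m,d)=1$, and to contain a multiple of each newform of level $d$. Write $\lambda_g(m)$ for the normalized eigenvalues, and
\[
g(z)=\bigg(\frac{(4\pi)^{k-1}}{\Gamma(k-1)}\bigg)^{1/2}\sum_{m\ge1}\rho_g(m)m^{(k-1)/2}e(mz).
\]
For a newform, $|\rho_g(1)|^2$ is the harmonic weight. Petersson's formula \cite[Proposition 14.5]{IK} reads
\begin{equation}\label{eqn:petersson}
\Delta_d(m,r):=\sum_{g\in B_k(d)}\rho_g(m)\overline{\rho_g(r)}=\delta_{m=r}+2\pi i^{-k}\sum_{d\mid C}\frac{S(m,r;C)}CJ_{k-1}\Big(\frac{4\pi\sqrt{mr}}C\Big).
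\end{equation}
Since $J_{k-1}(\xi)\ll\xi^3$, the trivial bound for Kloosterman sums gives
\begin{equation}\label{eqn:trivial}
\Delta_d(m,1)=\delta_{m=1}+O(m^{3/2}d^{-3}).
\end{equation}
Newforms are isolated by the following formula of Ng \cite{Ng}; see also \cite{BBDDM} and \cite[\S3]{Pe}.

\begin{lem}\label{lem:Ng}
Let $\vartheta_L(d)=\prod_{p\mid L,\ p\| d}(1-p^{-2})^{-1}$. If $(m,q)=1$, then
\[
\sumh_{f\in\mathcal H_k(q)}\lambda_f(m)=\sum_{Ld=q}\frac{\mu(L)\vartheta_L(d)}L\sum_{\substack{\ell\mid L^\infty\\(\ell,d)=1}}\frac{\Delta_d(m,\ell^2)}\ell .
\]
\end{lem}

\subsection{Kuznetsov's formula}
We regard the spectrum of $\Gamma_0(N)$ as one measure space $(\Omega_N,d\varpi)$. Each point $\varpi$ has a spectral parameter $t=t_\varpi$ and Fourier coefficients $\rho_\varpi(m)$. There are three kinds of points.
\begin{enumerate}
\item The forms $g\in B_l(N)$ for even $l\ge2$, with counting measure. Here $it=(l-1)/2$ and $\rho_\varpi=\pi^{-1}\sqrt{l-1}\,\rho_g$.
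\item An orthonormal Hecke eigenbasis of Maass cusp forms, with counting measure, expanded as $\sqrt{y\cosh\pi t}\,\sum_{m\ne0}\rho_\varpi(m)K_{it}(2\pi|m|y)e(mx)$. Either $t$ is real, or $it$ is real and $|t|\le1/4$.
\item The triples $(w,\chi,t)$, where $w\mid N$, $\chi$ is a character modulo $w'=(w,N/w)$ and $t\in\mathbb R$, with measure $dt/\pi$. Here
\begin{equation}\label{eqn:eis}
\rho_\varpi(m)=\Big(\frac{ww'}{\varphi(w')N}\Big)^{1/2}m^{it}\sum_{(c,N)=w}\frac{\chi(c/w)}{c^{1+2it}}\ \sumstar_{a\bmod c}\chi(a)e\Big(\frac{am}c\Big),
\end{equation}
the series being defined by analytic continuation from $\tRe(it)>0$.
\end{enumerate}
The third kind is the usual continuous spectrum after a unitary change of basis. Indeed, the cusp $-a/c$ is determined up to equivalence by $w=(c,N)$ and the reduced class $ac/w \bmod w'$, and its width is $N/ww'$. Combining the Eisenstein series of the cusps with a given $w$ by the characters modulo $w'$ gives \eqref{eqn:eis}, up to a factor of modulus $1$ which is independent of $m$. See \cite{DI,Young}.

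Each $\varpi$ has real Hecke eigenvalues $\lambda_\varpi(m)$ for $(m,N)=1$, and
\begin{equation}\label{eqn:hecke}
\rho_\varpi(m_0m)=\rho_\varpi(m_0)\lambda_\varpi(m)\qquad\text{if }(m,m_0N)=1.
\end{equation}
For the third kind, $\lambda_\varpi(p)=\overline\chi(p)p^{it}+\chi(p)p^{-it}$. We call $\varpi$ \emph{principal} if it is of the third kind and $\chi$ is principal.

The next lemma consists of Kuznetsov's formula and the spectral large sieve for a single coefficient \cite[Theorems 1 and 2]{DI}. For the normalization of the former, compare \cite[Lemma 10]{BM}.

\begin{lem}\label{lem:kuz}
For $h\in C_c^\infty(0,\infty)$ and $m,r\ge1$,
\[
\sum_{N\mid C}\frac{S(m,r;C)}Ch\Big(\frac{4\pi\sqrt{mr}}C\Big)=\int_{\Omega_N}\rho_\varpi(m)\overline{\rho_\varpi(r)}\,h^+(t_\varpi)\,d\varpi,
\]
where
\[
h^+(t)=\frac{\pi i}{2\sinh\pi t}\int_0^\infty\big(J_{2it}(\xi)-J_{-2it}(\xi)\big)h(\xi)\frac{d\xi}\xi .
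\]
In weight $l$ this equals $\pi i^l\int_0^\infty J_{l-1}(\xi)h(\xi)\,d\xi/\xi$. Moreover, for $T\ge1$,
\begin{equation}\label{eqn:sieve}
\int_{|t_\varpi|\le T}|\rho_\varpi(m)|^2\,d\varpi\ll T^2+\frac{m^{1+\epsilon}}N .
\end{equation}
\end{lem}

\subsection{Consequences of GRH}
Given $\varpi\in\Omega_N$ and $s\in\mathbb C$, we abbreviate $\mathcal C=QN(1+|t_\varpi|+|s|)$.

\begin{lem}\label{lem:GRH}
Assume GRH. Fix a smooth $\psi$ supported in $[\alpha,\beta]\subset(0,\infty)$, and put
\[
\mathcal P(\lambda(p);s)=\frac1U\sum_{p\nmid N}\frac{\lambda(p)\log p}{p^s}\,\psi\Big(\frac{\log p}U\Big).
\]
\begin{enumerate}
\item If $\varpi$ is not principal and $|\tRe s|\le\frac12$, then
\[
\mathcal P(\lambda_\varpi(p);s)\ll Q^{\beta(1/2-\tRe s)}\mathcal C^\epsilon,\qquad\sum_{p\le Q^4,\ p\nmid N}\frac{\lambda_\varpi(p)^2}p\ll\mathcal C^\epsilon .
\]
\item If $\varpi$ is a cusp form, then $\mathcal P(\lambda_\varpi(p^2);1)\ll Q^{-\alpha/4}\mathcal C^\epsilon$.
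\item If $N=1$ and $\frac58\le\tRe s\le2$, then
\[
\mathcal P(1;s)=\int\psi(y)Q^{(1-s)y}\,dy+O\big(Q^{-\alpha/9}(1+|s|)^\epsilon\big).
\]
\end{enumerate}
\end{lem}

\begin{proof}
Let $D(z)=\sum_{p\nmid N}\lambda(p)p^{-z}\log p$. In $\tRe z\ge\frac12+\epsilon$, and away from the pole of $\zeta$, GRH bounds the logarithmic derivative of each of our $L$-functions by the logarithm of the analytic conductor \cite[Proposition 5.7]{IK}. The Satake parameters of a cusp form are at most $p^{7/64}$ in modulus \cite{KimS}, and the primes dividing $N$ contribute $O(\log 2N)$.

Higher powers of primes contribute $O(1)$ to the logarithmic derivative of the symmetric square when $\tRe z\ge\frac34$. Hence, for $\lambda(p)=\lambda_\varpi(p^2)$, the function $D$ is holomorphic there and
\begin{equation}\label{eqn:D}
D(z)\ll\log\big(N(2+|t_\varpi|+|z|)\big).
\end{equation}
Since $\lambda_\varpi(p)^2=1+\lambda_\varpi(p^2)$, the case $z=1+\epsilon$ gives the second bound in (1), which is trivial for Eisenstein series. It also bounds the contribution of prime squares to $L'/L(z,\varpi)$ for $\tRe z\ge\frac12+\epsilon$, while higher powers contribute $O(1)$. So \eqref{eqn:D} holds in this half-plane for $\lambda=\lambda_\varpi$. By GRH for Dirichlet $L$-functions, it also holds there for non-principal Eisenstein series, and for $\lambda=1$ after subtracting $1/(z-1)$.

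By Fourier inversion,
\[
\mathcal P(\lambda(p);s)=\frac1{2\pi i}\int_{(2)}D(z)\int\psi(y)Q^{(z-s)y}\,dy\,dz .
\]
The inner integral is $\ll(1+|z-s|)^{-2}\max_{\alpha\le y\le\beta}Q^{y\tRe(z-s)}$. We move the contour to $\tRe z=\frac12+\epsilon$ in (1) and (3), and to $\tRe z=\frac34$ in (2).
\end{proof}

For $g\in B_k(d)$ and $d\mid q$, define
\[
X_q(g;\psi)=-\frac2U\sum_{p\nmid q}\frac{\lambda_g(p)\log p}{\sqrt p}\,\psi\Big(\frac{\log p}U\Big).
\]
This depends only on the newform, of some level dividing $d$, which underlies $g$. The following form of the explicit formula is well known; compare \cite[\S4]{ILS}.

\begin{lem}\label{lem:explicit}
Assume GRH. Let $H$ be an even Schwartz function with $\widehat H$ compactly supported. Uniformly for $q\asymp Q$, $M\mid q$ and $f\in\mathcal H_k(M)$,
\[
\sum_jH\Big(\frac{\gamma_{j,f}U}{2\pi}\Big)=\widehat H(0)\frac{\log M}U+\frac{H(0)}2+X_q(f;\widehat H)+o(1).
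\]
\end{lem}

\begin{proof}
In the explicit formula \cite[Theorem 5.12]{IK}, the gamma factor, the primes dividing $q$, and the cubes and higher powers of primes contribute $o(1)$. The squares contribute
\[
\frac2U\sum_{p\nmid q}\big(1-\lambda_f(p^2)\big)\frac{\log p}p\,\widehat H\Big(\frac{2\log p}U\Big).
\]
The term $1$ gives $H(0)/2+o(1)$. For any fixed $\alpha>0$, split the other term smoothly into the ranges $p\le Q^{2\alpha}$ and $p\ge Q^\alpha$. These give $O(\alpha)$ by Deligne's bound and $o(1)$ by Lemma \ref{lem:GRH}(2), respectively.
\end{proof}

\section{Setup of the Proof of Theorem \ref{thm:main}}\label{sec:setup}

We assume GRH until the end of \S\ref{sec:principal}. The first proposition shows that prime sums have bounded moments, and that small primes contribute little.

\begin{prop}\label{prop:moments}
Let $j\ge1$, $q\asymp Q$ and $d\mid q$. For a smooth, even, compactly supported $\psi$, put
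\[
\mathcal M(\psi)=\sum_{g\in B_k(d)}|\rho_g(1)|^2|X_q(g;\psi)|^{2j}.
\]
\begin{enumerate}
\item If $|\psi|\le1$ and $\psi$ is supported in $[-\alpha,\alpha]$ with $\alpha\le\frac1{8j}$, then $\mathcal M(\psi)\ll_j\alpha^{2j}+Q^{1/2}d^{-3}$, uniformly in $\psi$ and $\alpha$.
\item For any fixed $\psi$, we have $\mathcal M(\psi)\ll_{j,\psi}(q/d)^{1/2}$.
\end{enumerate}
\end{prop}

Fix $0<\eta\le\frac1{16n}$. Let $\phi=\sum Y_i\phi_i$ be the product of $\widehat\Phi=\sum Y_i\widehat\Phi_i$ with a smooth even function, taking values in $[0,1]$, which is $0$ on $[-\eta,\eta]$ and $1$ outside $[-2\eta,2\eta]$. Implied constants may now depend on $\eta$ unless we say otherwise. Put
\[
x(p)=-\frac{2\log p}{U\sqrt p}\,\phi\Big(\frac{\log p}U\Big),\qquad a(m)=\mu^2(m)\prod_{p\mid m}x(p).
\]
Thus $a(m)$ vanishes unless $m\le Q^\sigma$ has at most $n$ prime factors, all exceeding $Q^\eta$. Our substitute for the product of prime sums is
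\[
F_q(g)=\prod_{p\nmid q}\big(1+x(p)\lambda_g(p)\big)=\sum_{(m,q)=1}a(m)\lambda_g(m).
\]

\begin{prop}\label{prop:euler}
\begin{enumerate}
\item Uniformly for $q\asymp Q$, $d\mid q$ and $g\in B_k(d)$,
\[
F_q(g)=\exp\big(X_q(g;\phi)-\tfrac12V(\phi)+o(1)\big).
\]
\item If $\varpi\in\Omega_N$ is not principal, $m_0\mid N$ and $0\le\tRe s\le1$, then
\[
\sum_{(m,N)=m_0}a(m)m^s\rho_\varpi(m)\ll Q^{\sigma\tRe s}\,\mathcal C^\epsilon\,\frac{|\rho_\varpi(m_0)|}{\sqrt{m_0}} .
\]
\end{enumerate}
\end{prop}

The heart of the matter is the following asymptotic formula, which involves neither newforms nor coprimality conditions.

\begin{prop}\label{prop:main}
Fix integers $R,r\ge1$ and $W\in C_c^\infty(0,\infty)$. Then
\[
\lim_{Q\to\infty}\frac1Q\sum_qW\Big(\frac qQ\Big)\sum_ma(m)\Delta_{Rq}(m,r)=\delta_{r=1}\widetilde W(1)\big(1+\T(\phi)\big).
\]
\end{prop}

Propositions \ref{prop:moments} and \ref{prop:euler} are proved in \S\ref{sec:primes}, and Proposition \ref{prop:main} in \S\ref{sec:kuz} and \S\ref{sec:principal}.

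\subsection{Proof of Theorem \ref{thm:main}}
By Lemma \ref{lem:Ng},
\begin{equation}\label{eqn:afterNg}
\frac1Q\sum_q\Psi\Big(\frac qQ\Big)\sumh_{f\in\mathcal H_k(q)}F_q(f)=\sum_L\sum_{\ell\mid L^\infty}\frac{\mu(L)}{L\ell}\,S_{L,\ell},
\end{equation}
where
\[
S_{L,\ell}=\frac1Q\sum_{(d,\ell)=1}\Psi\Big(\frac{Ld}Q\Big)\vartheta_L(d)\sum_{(m,Ld)=1}a(m)\Delta_d(m,\ell^2).
\]
The sum over $m$ equals $\sum_{g\in B_k(d)}|\rho_g(1)|^2\lambda_g(\ell^2)F_{Ld}(g)$. Proposition \ref{prop:euler}(1) gives $F_q(g)\ll1+\sum_i|X_q(g;\phi_i)|^{2n}$. Hence Proposition \ref{prop:moments}(2), \eqref{eqn:trivial} and Deligne's bound show that the sum over $m$ is $\ll\tau(\ell^2)L^{1/2}$. There are $O(Q/L)$ values of $d$, so $S_{L,\ell}\ll\tau(\ell^2)L^{-1/2}$ uniformly in $Q$. By dominated convergence, we may let $Q\to\infty$ in \eqref{eqn:afterNg} term by term.

Fix $L$ and $\ell$. For large $Q$ the condition $(m,L)=1$ is automatic. The condition $(m,d)=1$ can also be dropped, because Proposition \ref{prop:euler}(2), the Cauchy--Schwarz inequality and \eqref{eqn:sieve} give
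\[
\sum_{(m,d)>1}a(m)\Delta_d(m,\ell^2)\ll Q^\epsilon\sum_{\substack{m_0\mid d\\ m_0>Q^\eta}}\frac1{\sqrt{m_0}}\sum_{g\in B_k(d)}|\rho_g(m_0)\rho_g(\ell^2)|\ll Q^{-\eta/2+\epsilon}.
\]
As a function of $d$, the weight $\delta_{(d,\ell)=1}\vartheta_L(d)$ is a linear combination of the functions $\delta_{R\mid d}$ with $R\mid L^2$. We apply Proposition \ref{prop:main} to each of them, with $W(y)=\Psi(LRy)$, and obtain
\[
S_{L,\ell}\longrightarrow\delta_{\ell=1}\frac{\overline\vartheta_L}L\,\widetilde\Psi(1)\big(1+\T(\phi)\big),
\]
where $\overline\vartheta_L$ is the mean value of $\vartheta_L$. Thus \eqref{eqn:afterNg} tends to $c_0\widetilde\Psi(1)(1+\T(\phi))$, where $c_0=\prod_p(1-\overline\vartheta_p/p^2)$ is positive because $\overline\vartheta_p\le\frac43$. The case $\phi=0$ shows that $N_0(Q)\sim c_0\widetilde\Psi(1)Q$. Using Propositions \ref{prop:euler}(1) and \ref{prop:moments}(2) once more, we conclude that
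\begin{equation}\label{eqn:generating}
\frac1{N_0(Q)}\sum_q\Psi\Big(\frac qQ\Big)\sumh_{f\in\mathcal H_k(q)}\exp X_q(f;\phi)\longrightarrow e^{V(\phi)/2}\big(1+\T(\phi)\big).
\end{equation}

By Lemma \ref{lem:explicit}, the $i$th bracket in \eqref{def:Ln} is $X_q(f;\widehat\Phi_i)+o(1)$. Apply Proposition \ref{prop:moments} with $d=q$ and $j=n$. In $L^{2n}$ of the harmonic measure, $X_q(f;\widehat\Phi_i)$ has norm $O(1)$ and $X_q(f;\widehat\Phi_i-\phi_i)$ has norm $O(\eta)+o(1)$, with constants independent of $\eta$. By H\"older's inequality, $\mathscr L_n(Q)$ therefore differs by $O(\eta)+o(1)$ from the coefficient of $Y_1\cdots Y_n$ on the left of \eqref{eqn:generating}.

Finally let $\eta\to0$. Then $\phi\to\widehat\Phi$ in $L^2$, with bounded supports, so $V(\phi)\to V(\widehat\Phi)$ and $\T(\phi)\to\T(\widehat\Phi)$. Theorem \ref{thm:main} now follows from Theorem \ref{thm:Cn}. \qed

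\section{Proof of Propositions \ref{prop:moments} and \ref{prop:euler} -- Sums over primes}\label{sec:primes}

\subsection{Proof of Proposition \ref{prop:moments}}
For (1), write $X_q(g;\psi)=\sum_{p\le Q^\alpha}z_p\lambda_g(p)$, so that $\sum|z_p|\ll Q^{\alpha/2}$ and $\sum|z_p|^2\ll\alpha^2$. Expand the $2j$th power. By the Hecke relations, each product of $2j$ eigenvalues is a sum of $O_j(1)$ terms $\lambda_g(m)$ with $m\le Q^{2j\alpha}$. We apply \eqref{eqn:trivial} to each term. The errors total
\[
\ll_j(Q^{\alpha/2})^{2j}(Q^{2j\alpha})^{3/2}d^{-3}\le Q^{1/2}d^{-3}.
\]
The main term $\delta_{m=1}$ is the mean of $\lambda(m)$ when the $\lambda(p)$ are independent random variables with the Sato--Tate law. These variables are symmetric and bounded, so by Khintchine's inequality the main terms total $\ll_j(\sum|z_p|^2)^j\ll\alpha^{2j}$.

For (2), write $\psi=\widehat H$. Choose an even Schwartz function $H_0\ge0$ with $\int_{-1}^1H_0=1$ and with $\widehat H_0$ supported in $[-\frac1{8j},\frac1{8j}]$. Let $H_1$ be the convolution of $H_0$ with the rapidly decreasing function $\sup_{|y|\le1}|H(x+y)|$. Then $H_1$ is an even Schwartz function, $H_1\ge|H|$, and $\widehat H_1$ is supported in $[-\frac1{8j},\frac1{8j}]$. Apply Lemma \ref{lem:explicit} to the newform underlying $g$, with both $H$ and $H_1$. Since its ordinates $\gamma$ are real, we find that
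\[
|X_q(g;\psi)|\le|X_q(g;\widehat H_1)|+O(1).
\]
By (1), it follows that $\mathcal M(\psi)\ll1+Q^{1/2}d^{-3}\ll(q/d)^{1/2}$. \qed

\subsection{Proof of Proposition \ref{prop:euler}}
Since $x(p)\ll p^{-1/2}$ is supported on $p>Q^\eta$,
\[
\log F_q(g)=X_q(g;\phi)-\frac12\sum_{p\nmid q}x(p)^2\big(1+\lambda_g(p^2)\big)+O(Q^{-\eta/2}).
\]
By the prime number theorem, $\sum_{p\nmid q}x(p)^2\to4\int_0^\infty y\phi(y)^2\,dy=V(\phi)$. The terms with $\lambda_g(p^2)$ give $o(1)$ by Lemma \ref{lem:GRH}(2). This proves (1).

By \eqref{eqn:hecke}, the sum in (2) equals
\[
\rho_\varpi(m_0)\,a(m_0)m_0^s\prod_{p\nmid N}\big(1+x(p)p^s\lambda_\varpi(p)\big).
\]
Give $\A$ the submultiplicative norm $\|\sum c_IY_I\|=\sum|c_I|Q^{-\sigma_I\tRe s}$. Then $\|x(p)p^s\|\ll p^{-1/2}$ and $\|a(m_0)m_0^s\|\ll m_0^{-1/2}$. In the logarithm of the product, the linear terms have norm $\ll\mathcal C^\epsilon$ by the first bound of Lemma \ref{lem:GRH}(1). The other terms do too, by the second bound and $\lambda_\varpi(p)\ll\sqrt p$. As the exponential is a polynomial, the product has norm $\ll\mathcal C^\epsilon$. This proves (2), since $\sigma_I\le\sigma$. \qed

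\section{Applying Kuznetsov's formula}\label{sec:kuz}

We begin the proof of Proposition \ref{prop:main}. Implied constants may now depend on $R$, $r$ and $W$. We take $Q^\eta>Rr$, so that $(m,Rr)=1$ whenever $a(m)\neq0$. In particular $a(r)=\delta_{r=1}$.

In \eqref{eqn:petersson} with $d=Rq$, write $C=Nq$, where $R\mid N$. For fixed $N$, the modulus $C$ runs through the multiples of $N$ as $q$ varies. Hence
\[
\sum_qW\Big(\frac qQ\Big)\sum_ma(m)\Delta_{Rq}(m,r)=\delta_{r=1}\widetilde W(1)Q+O(1)+\Sigma,
\]
where
\[
\Sigma=\sum_{R\mid N}\sum_ma(m)\sum_{N\mid C}\frac{S(m,r;C)}Ch\Big(\frac{4\pi\sqrt{mr}}C\Big),\qquad h(\xi)=2\pi i^{-k}J_{k-1}(\xi)W\Big(\frac{4\pi\sqrt{mr}}{NQ\xi}\Big).
\]
The function $h$ is smooth and compactly supported, so Lemma \ref{lem:kuz} applies at level $N$. From now on we use the notation
\begin{equation}\label{def:uv}
u=\frac{s-1}2+it,\qquad v=\frac{s-1}2-it,\qquad G(u)=(2\pi)^{-2u}\frac{\Gamma(k/2+u)}{\Gamma(k/2-u)} .
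\end{equation}
Since $\sigma<4$, we may fix $0<\delta\le\frac12$ such that
\begin{equation}\label{eqn:delta}
(1+\delta)(\sigma/2-1)<1 .
\end{equation}

\begin{lem}\label{lem:transform}
For every spectral parameter $t$,
\[
h^+(t)=\frac1{2\pi i}\int_{(-1-\delta)}\widetilde W(s)\Big(\frac{NQ}{\sqrt{mr}}\Big)^s\frac{\zeta(s)}{4\zeta(1-s)}G(u)G(v)\,ds .
\]
On this line, $G(u)G(v)\ll(1+|s|)^4(1+|t|)^{-4}$.
\end{lem}

\begin{proof}
Apply Mellin inversion to $W$. For $\tRe s=-1-\delta$, the Weber--Schafheitlin integral \cite[\S13.41]{Wat} and the reflection formula give
\begin{align*}
\int_0^\infty J_{2it}(\xi)J_{k-1}(\xi)\xi^{s-1}\,d\xi&=\frac{2^{s-1}\Gamma(1-s)\Gamma(k/2+u)}{\Gamma(k/2-u)\Gamma(k/2-v)\Gamma(1-k/2-v)}\\
&=\frac{i^k}\pi2^{s-1}(2\pi)^{2s-2}\Gamma(1-s)G(u)G(v)\sin\pi v .
\end{align*}
The integral converges absolutely because $k\ge4$. Replacing $t$ by $-t$ interchanges $u$ and $v$, and
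\[
\frac{\pi i}{2\sinh\pi t}(\sin\pi v-\sin\pi u)=\pi\sin\frac{\pi s}2 .
\]
In weight $l$ we have instead $\pi i^l\sin\pi v=\pi\sin(\pi s/2)$. In either case the formula follows from the functional equation $\zeta(s)=2(2\pi)^{s-1}\Gamma(1-s)\sin(\pi s/2)\zeta(1-s)$.

For real $t$, Stirling's formula gives $G(u)\ll(1+|u|)^{-2}\ll(1+|s|)^2(1+|t|)^{-2}$, and likewise for $G(v)$. For $|t|\le\frac14$ both factors are bounded. In weight $l$, put $z=(s-1)/2$. Since $|t|$ is half an odd integer, the reflection formula gives
\[
G(u)G(v)=(2\pi)^{-4z}\,\frac{\Gamma(|t|+k/2+z)}{\Gamma(|t|+k/2-z)}\,\frac{\Gamma(|t|+1-k/2+z)}{\Gamma(|t|+1-k/2-z)} .
\]
There are no poles on the line $\tRe z=-1-\delta/2$, and each quotient is $\ll(1+|t|)^{-2}$ by Stirling's formula.
\end{proof}

We insert this formula into the spectral expansion of $\Sigma$. By \eqref{eqn:sieve} and the rapid decay of $\widetilde W$, all sums and integrals converge absolutely. Write $\Sigma=\Sigma_0+\Sigma_1$, where $\Sigma_0$ is the contribution of the principal $\varpi$. Proposition \ref{prop:euler}(2), with $-s/2$ in place of $s$, gives
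\[
\Sigma_1\ll Q^{(1+\delta)(\sigma/2-1)+\epsilon}\sum_NN^{-1-\delta+\epsilon}\sum_{m_0\mid N}\int_{\Omega_N}\frac{|\rho_\varpi(m_0)\rho_\varpi(r)|}{(1+|t_\varpi|)^3}\,d\varpi .
\]
Since $m_0\le N$, the integral is $\ll N^\epsilon$ by the Cauchy--Schwarz inequality and \eqref{eqn:sieve}. Hence $\Sigma_1=o(Q)$ by \eqref{eqn:delta}, and Proposition \ref{prop:main} is reduced to the following statement.

\begin{prop}\label{prop:principal}
We have $\lim_{Q\to\infty}\Sigma_0/Q=\delta_{r=1}\widetilde W(1)\T(\phi)$.
\end{prop}

\section{Proof of Proposition \ref{prop:principal} -- The off-diagonal main term}\label{sec:principal}

\subsection{The sums over $N$ and $m$}
When $\chi$ is principal, the inner sum in \eqref{eqn:eis} is the Ramanujan sum of modulus $c$. We write $c_{p^j}(m)$ for its factors. By multiplicativity,
\begin{equation}\label{eqn:localproduct}
\sum_{w\mid N}\rho_{(w,\chi_0,t)}(m)\overline{\rho_{(w,\chi_0,t)}(r)}=\frac{(m/r)^{it}}{N|\zeta(1+2it)|^2}\prod_p\frac{\kappa_p(\operatorname{ord}_pN)}{\kappa_p^0},
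\end{equation}
where $\kappa_p^0=(1-p^{u-v-1})(1-p^{v-u-1})$ and
\[
\kappa_p(\nu)=\sum_{0\le j<\nu}\frac{c_{p^j}(m)c_{p^j}(r)}{\varphi(p^j)}+p^\nu\sum_{j,j'\ge\nu}\frac{c_{p^j}(m)c_{p^{j'}}(r)}{p^{j(1+2it)+j'(1-2it)}} .
\]
Indeed, let $\nu=\operatorname{ord}_pN$. If $\operatorname{ord}_pw=j<\nu$, then $\operatorname{ord}_pc=j$, and the factor of $ww'/\varphi(w')$ at $p$ is $p^{2j}/\varphi(p^j)$. If $\operatorname{ord}_pw=\nu$, then $\operatorname{ord}_pc\ge\nu$, and that factor is $p^\nu$.

For $p\nmid r$ and squarefree $m$, the values of $\kappa_p(\nu)$ are as follows.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|ccc}
 &\nu=0&\nu=1&\nu\ge2\\\hline
p\nmid m&\kappa_p^0&1+1/p&p/(p-1)\\
p\mid m&(1+p^{v-u})\kappa_p^0&(1+p^{v-u})/p&0
\end{array}
\]
For $p\mid r$, and hence $p\nmid m$, we need only that $\kappa_p(\nu)=1-c_p(r)/(p-1)=0$ for $\nu\ge2$.

Multiply \eqref{eqn:localproduct} by $(N/\sqrt{mr})^s$ and sum over the multiples $N$ of $R$. Since $s-1=u+v$, the result is
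\begin{equation}\label{eqn:Nsum}
\frac{m^{-1/2-v}r^{-1/2-u}\zeta(1-s)}{\zeta(1+u-v)\zeta(1-u+v)}\prod_p\frac{E_p(m)}{\kappa_p^0},\qquad E_p(m)=(1-p^{u+v})\sum_{\nu\ge\operatorname{ord}_pR}p^{\nu(u+v)}\kappa_p(\nu).
\end{equation}
The pole of $\zeta(1-s)$ is the source of the ``phantom'' term of \cite{CLL}. Here this factor simply cancels the one in Lemma \ref{lem:transform}.

Write $E_p=E_p(1)$, which is the value of $E_p(m)$ whenever $p\nmid m$. Since $\kappa_p(\nu)$ is constant for $\nu\ge2$, the function $E_p$ is a Laurent polynomial in $p^u$ and $p^v$, and its value at $u=v=0$ is that constant. So this value is $p/(p-1)$ if $p\nmid r$ and $0$ if $p\mid r$, whatever $R$ may be. For $p\nmid Rr$, the table gives
\begin{align*}
E_p&=(1-p^{u+v})\kappa_p^0+p^{u+v}\Big(1+\frac1p\Big)+\frac{p^{2u+2v}}{p(p-1)}\\
&=1+\frac{p^{2u}+p^{2v}+p^{u+v}-p^{u-v}-p^{v-u}}p+O(p^{-2})
\end{align*}
in the region
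\[
\mathcal R=\big\{-\tfrac54\le\tRe u,\tRe v\le0,\ \ |\tRe(u-v)|\le\tfrac1{10}\big\}.
\]
It follows that the factors of
\[
Z(u,v)=r^{-1/2-u}\prod_p\frac{E_p}{\kappa_p^0}(1-p^{2u-1})(1-p^{2v-1})(1-p^{u+v-1})
\]
are $1+O(p^{-9/5})$ in $\mathcal R$. Thus $Z$ is continuous and bounded on $\mathcal R$, it is holomorphic in the interior, and $Z(0,0)=\delta_{r=1}$.

By the second row of the table, $E_p(p)=(1-p^{u+v})(1+p^{v-u})(\kappa_p^0+p^{u+v-1})$. Summing \eqref{eqn:Nsum} against $a(m)$ therefore multiplies the term $m=1$ by the finite product
\begin{equation}\label{def:P}
P(u,v)=\prod_{p>Q^\eta}\bigg(1+\frac{x(p)}{\sqrt p}\big(p^{-u}-p^u+p^{-v}-p^v\big)\frac{\kappa_p^0+p^{u+v-1}}{E_p}\bigg).
\end{equation}
We have arrived at the exact formula
\begin{equation}\label{eqn:Sigma0}
\Sigma_0=\frac1{8\pi^2i}\int_{-\infty}^\infty\int_{(-1-\delta)}Q^sK(u,v)P(u,v)\,ds\,dt,
\end{equation}
where, with $s=1+u+v$,
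\[
K(u,v)=\widetilde W(s)G(u)G(v)Z(u,v)\frac{\zeta(1+u+v)\zeta(1-u-v)\zeta(1-2u)\zeta(1-2v)}{\zeta(1+u-v)\zeta(1-u+v)} .
\]

\subsection{Two estimates}
Consider the part of $\mathcal R$ where $\tRe u,\tRe v\le-1/U$. By the Riemann Hypothesis, $K$ has no poles there and $1/\zeta(1\pm(u-v))\ll(1+|u-v|)^\epsilon$. Each zeta function in the numerator is $\ll U(1+|s|)^2$. Also $G(u)\ll(1+|u|)^{2\tRe u}$, and both $1+|u|$ and $1+|v|$ are within a factor $O(1+|s|)$ of $1+|u-v|$. Hence, in this part of $\mathcal R$,
\begin{equation}\label{eqn:Kbound}
K(u,v)\ll U^4(1+|s|)^{-A}(1+|u-v|)^{2\tRe(u+v)+\epsilon}.
\end{equation}

Next, since $\phi$ vanishes near $0$, the function $b$ in \eqref{def:Vb} is smooth. It is supported in $(-4,4)$, so its Laplace transform satisfies
\begin{equation}\label{eqn:Bbound}
B(z):=\int_{-\infty}^\infty b(y)e^{-zy}\,dy\ll e^{4|\tRe z|}(1+|z|)^{-A}.
\end{equation}
By the definition of $b$,
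\[
1+B(z)=\exp\bigg(-2\int_0^\infty\phi(y)(e^{-zy}-e^{zy})\,dy\bigg).
\]
Suppose that $-\frac38\le\tRe u=\tRe v\le0$. The last fraction in \eqref{def:P} is then $1+O(1/p)$, so
\[
\log P(u,v)=\sum_p\frac{x(p)}{\sqrt p}\big(p^{-u}-p^u+p^{-v}-p^v\big)+O\bigg(\sum_{p>Q^\eta}p^{-5/4}\bigg).
\]
Evaluating the four prime sums by Lemma \ref{lem:GRH}(3) and exponentiating, we obtain
\begin{equation}\label{eqn:Pasymp}
P(u,v)=\big(1+B(uU)\big)\big(1+B(vU)\big)\Big(1+O\big(Q^{-\eta/9}(1+|u|+|v|)^\epsilon\big)\Big).
\end{equation}

\subsection{Moving the contours}
For fixed $Q$ and real $t$, the product $P$ is holomorphic and bounded in $-\frac32\le\tRe s\le1$, uniformly in $t$. By \eqref{eqn:Kbound}, we may therefore move the contour in \eqref{eqn:Sigma0} to $\tRe s=\frac14$. On this line $\tRe u=\tRe v=-\frac38$, and $K$ decays like $|t|^{-3/2+\epsilon}$.

Let $T=Q^{\eta/20}$. If $|t|>T$, then \eqref{eqn:Bbound} with $A=30/\eta$ gives
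\[
B(uU),\ B(vU)\ll Q^{3/2}\Big(\frac{1+|s|}{T}\Big)^{30/\eta}=(1+|s|)^{30/\eta}.
\]
By \eqref{eqn:Kbound} and \eqref{eqn:Pasymp}, the range $|t|>T$ thus contributes $O(Q^{1/4+\epsilon})$.

For $|t|\le T$ we move further, to $\tRe s=1-2/U$. There $\tRe u=\tRe v=-1/U$, and $B(uU)$ and $B(vU)$ are bounded. By \eqref{eqn:Pasymp}, we may replace $P$ by
\[
1+B(uU)+B(vU)+B(uU)B(vU)
\]
with an error $O(Q^{1-\eta/9+\epsilon}T)=o(Q)$. The term $1$ contributes $O(Q^{1/4+\epsilon})$, as we see by moving back to $\tRe s=\frac14$. In the other three terms, \eqref{eqn:Kbound} and \eqref{eqn:Bbound} allow us to restore the range $|t|>T$ with an error $o(Q)$. Taking $u$ and $v$ as the variables of integration, we get
\[
\frac{\Sigma_0}Q=\frac1{2(2\pi i)^2}\int_{(-1/U)}\int_{(-1/U)}Q^{u+v}K(u,v)\big(B(uU)+B(vU)+B(uU)B(vU)\big)\,du\,dv+o(1).
\]
In the term $B(uU)$ we move $v$ to the line $\tRe v=-\frac1{10}$, which shows that it contributes $O(Q^{-1/10}U^4)$. The term $B(vU)$ is treated symmetrically.

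In the last term, replace $u,v$ by $u/U,v/U$, so that $\tRe u=\tRe v=-1$. The four zeta functions in the numerator of $K$ are then $\ll U(1+|u|+|v|)^2$, and the reciprocals of the two in the denominator are $\ll|u-v|/U$. So $U^{-2}K(u/U,v/U)$ is bounded by a fixed polynomial in $|u|+|v|$. As $Q\to\infty$, it tends to $\delta_{r=1}\widetilde W(1)$ times
\[
\frac{(u-v)^2}{4uv(u+v)^2}=\frac1{4uv}-\frac1{(u+v)^2} .
\]
By \eqref{eqn:Bbound} and dominated convergence,
\[
\lim_{Q\to\infty}\frac{\Sigma_0}Q=\frac{\delta_{r=1}\widetilde W(1)}{2(2\pi i)^2}\int_{(-1)}\int_{(-1)}B(u)B(v)\Big(\frac{e^{u+v}}{4uv}-\frac{e^{u+v}}{(u+v)^2}\Big)\,du\,dv .
\]
Finally, we insert
\[
\frac{e^u}u=-\int_1^\infty e^{uy}\,dy,\qquad\frac{e^{u+v}}{(u+v)^2}=\int_1^\infty(y-1)e^{(u+v)y}\,dy,
\]
and use the inversion formula $\frac1{2\pi i}\int_{(-1)}B(u)e^{uy}\,du=b(y)$. The limit becomes $\delta_{r=1}\widetilde W(1)\T(\phi)$, by \eqref{def:T}. \qed

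\section{Centered moments for the orthogonal group}\label{sec:rmt}

It remains to prove Theorem \ref{thm:Cn}. This section does not depend on \S\S\ref{sec:setup}--\ref{sec:principal}. Put $N_+=N$ and $N_-=N+1$. The following lemma is a formal version of the identity of Basor and Ehrhardt \cite{BE}. Its proof follows their factorization method. For the use of Jacobi's theorem in such identities, see also \cite{Bo}.

\begin{lem}\label{lem:BE}
Let $f(\theta)=\sum_{j\ge1}2f_j\cos j\theta$ be a finite sum, where the $f_j\in\A$ have no constant term. Define $c_j$ by $\sum_jc_jz^j=\exp\sum_{j\ge1}f_j(z^{-j}-z^j)$. Then
\[
\mathbb E_\pm\exp\sum_{l=1}^Nf(\theta_l)=\exp\bigg(\frac12\sum_jjf_j^2\pm\sum_jf_{2j}\bigg)\det\big(\delta_{i=j}\pm c_{i+j}\big)_{i,j\ge N_\pm}.
\]
\end{lem}

\begin{proof}
For the upper sign take $e_0=1$ and $e_j=\sqrt2\cos j\theta$ for $j\ge1$. For the lower sign take $e_j=\sqrt2\sin j\theta$ for $j\ge1$. Each is an orthonormal basis of $L^2([0,\pi],d\theta/\pi)$. Let $\mM$ be the matrix of multiplication by $f$. By Weyl's integration formula \cite[\S5.0]{KaSa}, the unordered angles have density $\frac1{N!}\det(e_j(\theta_l))^2$, where $j<N_\pm$ and $l\le N$. Expanding the two determinants, we see that the left side of the lemma is the leading $N\times N$ minor of $e^{\mM}$.

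Call a matrix \emph{finite} if it has finitely many nonzero entries. Let $\mT=(f_{i-j})$, with $f_j=0$ for $j\le0$, and let $\mT'$ be its transpose. For $i,j\ge1$ we have $\mM_{ij}=f_{|i-j|}\pm f_{i+j}$. Hence $\mM=\mT+\mT'+\mF$, where $\mF$ is finite and $\tr\mF=\pm\sum f_{2j}$. All these matrices are banded and their exponentials are polynomials in them, so no question of convergence arises. Put
\[
\mB(\tau)=e^{\tau\mT'}e^{-\tau\mM}e^{\tau\mT},\qquad\mB=\mB(1).
\]
Let $z=e^{i\theta}$ and $\alpha(z)=\exp\sum f_jz^j$. For $j\ge1$, column $j$ of $e^{\mT}$ represents the function $(z^j\alpha(z)\pm z^{-j}\alpha(1/z))/\sqrt{\pm2}$. Integrating the product of two such functions against $e^{-f}=1/(\alpha(z)\alpha(1/z))$ gives
\[
\mB_{ij}=\delta_{i=j}\pm c_{i+j}\qquad(i,j\ge1).
\]
In particular $\mB-I$ is finite, and in the same way so is $\mB(\tau)-I$.

Since $e^{-\mT}$ is lower unitriangular, $e^{\mM}$ has the same leading minors as $e^{-\mT}e^{\mM}e^{-\mT'}=\mB^{-1}$. By Jacobi's theorem on complementary minors, the leading $N\times N$ minor of $\mB^{-1}$ is
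\[
\det(\mB_{ij})_{i,j\ge N_\pm}\big/\det\mB .
\]

To compute $\det\mB$, note that the commutator of a banded matrix with a finite matrix has trace zero. Also $[\mT,\mT']$ is finite with trace $-\sum jf_j^2$, so the same is true of $[\mM,\mT']$. Differentiating, and expanding $e^{\tau\mM}\mT'e^{-\tau\mM}$ in iterated commutators, we find that
\[
\frac d{d\tau}\log\det\mB(\tau)=\tr\big(e^{\tau\mM}\mT'e^{-\tau\mM}-\mT'-\mF\big)=-\tau\sum_jjf_j^2\mp\sum_jf_{2j}.
\]
Integration over $0\le\tau\le1$ completes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{thm:Cn}}
Take $f_j=\widehat\Phi(j/2N)/N$. By Poisson summation,
\[
2\Phi\Big(\frac{N\theta}\pi\Big)=\frac{\widehat\Phi(0)}N+f(\theta)+O(N^{-A})\qquad(0\le\theta\le\pi).
\]
So, up to $o(1)$, the average in \eqref{def:Cn} is the coefficient of $Y_1\cdots Y_n$ in $e^{\mp\Phi(0)/2}\,\mathbb E_\pm\exp\sum_lf(\theta_l)$. By Riemann sums, $\sum f_{2j}\to\Phi(0)/2$ and $\sum jf_j^2\to V(\widehat\Phi)$. Lemma \ref{lem:BE} therefore gives
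\begin{equation}\label{eqn:expansion}
e^{\mp\Phi(0)/2}\,\mathbb E_\pm\exp\sum_{l=1}^Nf(\theta_l)=e^{V(\widehat\Phi)/2+o(1)}\sum_{\nu\ge0}(\pm1)^\nu D_\nu^\pm,
\end{equation}
where $D_0^\pm=1$ and $D_\nu^\pm$ is the sum of the principal $\nu\times\nu$ minors of $(c_{i+j})_{i,j\ge N_\pm}$.

Let $b$ be given by \eqref{def:Vb} with $\phi=\widehat\Phi$. The coefficient of $z^j$ in $\sum f_j(z^{-j}-z^j)$ is $\frac1{2N}(-2\sgn\cdot\,\widehat\Phi)(j/2N)$. Comparing discrete and continuous convolutions, we get
\[
c_j=\frac1{2N}\Big(b\Big(\frac j{2N}\Big)+o(1)\Big)
\]
uniformly for $j\ge1$, and $c_j=0$ for $j\ge8N$. Hence, for either sign,
\[
D_\nu^\pm\longrightarrow D_\nu:=\frac1{\nu!}\int_{[1/2,\infty)^\nu}\det\big(b(y_i+y_j)\big)_{i,j\le\nu}\,dy_1\cdots dy_\nu .
\]
For $y\ge1$, the element $b(y)$ involves only monomials $Y_I$ with $\sigma_I>1$. Since $\sigma<4$, no four such sets $I$ are disjoint, so $D_\nu=0$ for $\nu\ge4$. The terms $\nu=1$ and $\nu=3$ cancel when we average \eqref{eqn:expansion} over the two signs. What remains is $e^{V(\widehat\Phi)/2}(1+D_2)$, and
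\[
D_2=\frac12\bigg(\int_{1/2}^\infty b(2y)\,dy\bigg)^2-\frac12\int_{1/2}^\infty\int_{1/2}^\infty b(y_1+y_2)^2\,dy_1\,dy_2=\T(\widehat\Phi).
\]
This proves Theorem \ref{thm:Cn}, and with it Theorem \ref{thm:main}. \qed

\begin{thebibliography}{99}

\bibitem{BCL} S. Baluyot, V. Chandee and X. Li, \emph{Low-lying zeros of a large orthogonal family of automorphic $L$-functions}, arXiv:2310.07606.

\bibitem{BBDDM} O. Barrett, P. Burkhardt, J. DeWitt, R. Dorward and S. J. Miller, \emph{One-level density for holomorphic cusp forms of arbitrary level}, Res. Number Theory \textbf{3} (2017); arXiv:1604.03224.

\bibitem{BE} E. L. Basor and T. Ehrhardt, \emph{Determinant computations for some classes of Toeplitz--Hankel matrices}, Oper. Matrices \textbf{3} (2009), 167--186.

\bibitem{BK} V. Blomer and R. Khan, \emph{Twisted moments of $L$-functions and spectral reciprocity}, Duke Math. J. \textbf{168} (2019), 1109--1177.

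\bibitem{BM} V. Blomer and D. Mili\'cevi\'c, \emph{The second moment of twisted modular $L$-functions}, Geom. Funct. Anal. \textbf{25} (2015), 453--516.

\bibitem{Bo} A. B\"ottcher, \emph{One more proof of the Borodin--Okounkov formula for Toeplitz determinants}, Integral Equations Operator Theory \textbf{41} (2001), 123--125.

\bibitem{CLL} V. Chandee, Y. Lee and X. Li, \emph{The $n^{th}$ centered moments of a large orthogonal family of automorphic $L$-functions}, arXiv:2510.07647.

\bibitem{CLM} V. Chandee, X. Li and M. B. Milinovich, \emph{One-level densities of large even and odd orthogonal families of automorphic $L$-functions}, arXiv:2605.17012.

\bibitem{Cheek} T. Cheek, P. Gilman, K. Jaber, S. J. Miller and M.-H. Tom\'e, \emph{On the density of low lying zeros of a large family of automorphic $L$-functions}, arXiv:2408.09050.

\bibitem{Cohen} P. Cohen et al., \emph{On the moments of one-level densities in families of holomorphic cusp forms in the level aspect}, arXiv:2208.02625.

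\bibitem{CJ} K. Courteaut and K. Johansson, \emph{Multivariate normal approximation for traces of orthogonal and symplectic matrices}, arXiv:2103.03791.

\bibitem{DI} J.-M. Deshouillers and H. Iwaniec, \emph{Kloosterman sums and Fourier coefficients of cusp forms}, Invent. Math. \textbf{70} (1982), 219--288.

\bibitem{HM} C. P. Hughes and S. J. Miller, \emph{Low-lying zeros of $L$-functions with orthogonal symmetry}, Duke Math. J. \textbf{136} (2007), 115--172.

\bibitem{IK} H. Iwaniec and E. Kowalski, \emph{Analytic Number Theory}, Amer. Math. Soc. Colloq. Publ. 53, 2004.

\bibitem{ILS} H. Iwaniec, W. Luo and P. Sarnak, \emph{Low lying zeros of families of $L$-functions}, Publ. Math. IH\'ES \textbf{91} (2000), 55--131.

\bibitem{KaSa} N. M. Katz and P. Sarnak, \emph{Random Matrices, Frobenius Eigenvalues, and Monodromy}, Amer. Math. Soc. Colloq. Publ. 45, 1999.

\bibitem{KimS} H. Kim and P. Sarnak, \emph{Refined estimates towards the Ramanujan and Selberg conjectures}, Appendix 2 to H. Kim, J. Amer. Math. Soc. \textbf{16} (2003), 139--183.

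\bibitem{MS} A. M. Mason and N. C. Snaith, \emph{Orthogonal and symplectic $n$-level densities}, Mem. Amer. Math. Soc. \textbf{251} (2018), no. 1194.

\bibitem{Mont} H. L. Montgomery, \emph{The pair correlation of zeros of the zeta function}, Proc. Sympos. Pure Math. \textbf{24} (1973), 181--193.

\bibitem{Ng} M.-H. Ng, \emph{The basis for space of cusp forms and Petersson trace formula}, M.Phil. thesis, University of Hong Kong, 2012.

\bibitem{Pe} I. Petrow, \emph{Bounds for traces of Hecke operators and applications to modular and elliptic curves over a finite field}, Algebra Number Theory \textbf{12} (2018), 2471--2498.

\bibitem{Wat} G. N. Watson, \emph{A Treatise on the Theory of Bessel Functions}, 2nd ed., Cambridge University Press, 1944.

\bibitem{Young} M. P. Young, \emph{Explicit calculations with Eisenstein series}, J. Number Theory \textbf{199} (2019), 1--48.

\end{thebibliography}

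\end{document}
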